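\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}\newcommand{\dd}{\mathrm d}
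\newcommand{\nr}{\operatorname{nr}}\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Unconditional quantum variance for dihedral Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum variance of the dihedral Maass forms attached to any real quadratic field of odd discriminant, along any arithmetic progression of Hecke characters. On cusp forms it is diagonalized by the newforms, and it equals the classical variance multiplied by two central L-values and an explicit Euler product. For the full family the error term saves a power. Previously the diagonalization was known under the generalized Riemann hypothesis, and the unweighted variance under the Ramanujan conjecture, both for a special class of fields.
\end{abstract}

\keywords{Quantum variance, dihedral Maass form, toric period, twisted moment}
\maketitle

\section{Introduction}

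In a quantized chaotic system, the diagonal matrix coefficients of an observable are expected to fluctuate with a variance that can be read off from the classical flow \cite{FP,EFK}. Arithmetic surfaces are among the few places where this can be tested. For the thin family of dihedral Maass forms, Huang and Lester \cite{HL} computed a weighted variance for certain quadratic fields. They needed the Ramanujan conjecture to remove the weights, and the generalized Riemann hypothesis (GRH) to show that distinct observables are uncorrelated. We remove both hypotheses, and we allow every field of odd discriminant.

Let $D>1$ be squarefree with $D\equiv1\pmod 4$. Let $F=\Q(\sqrt D)$, with ring of integers $\cO$, conjugation $\xi\mapsto\xi'$ and quadratic character $\eta$. Put
\[
 \cC=\A_F^\times/F^\times\A^\times\widehat\cO^\times ,
\]
where $\A$ denotes the adeles of $\Q$. A fractional ideal defines an element of $\cC$ through any finite idele generating it. Let $\iota:\R^\times\to\cC$ send $y$ to the archimedean idele $(y,1)$. For a character $\chi$ of $\cC$, write $\chi(\iota(y))=\operatorname{sgn}(y)^{a_\chi}|y|^{it_\chi}$. If $t_\chi>0$, then
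\[
 \phi_\chi(z)=\sqrt y\sum_{\fa\subset\cO}\chi(\fa)K_{it_\chi}(2\pi \Nm\fa\, y)
 \big(e(\Nm\fa\, x)+(-1)^{a_\chi}e(-\Nm\fa\, x)\big),\qquad z=x+iy,
\]
is a Maass newform of level $D$ and nebentypus $\eta$, with eigenvalue $\frac14+t_\chi^2$. There are $\asymp T$ characters with $T\le t_\chi\le2T$. On $\mathbb X=\Gamma_0(D)\backslash\HH$, with $\dd\mu=y^{-2}\dd x\,\dd y$, the matrix coefficients of an observable $\psi$ are
\[
 \mu_\chi(\psi)=\frac1{\|\phi_\chi\|^2}\int_{\mathbb X}\psi(z)|\phi_\chi(z)|^2\,\dd\mu(z).
\]

Let $\cB$ be the set of Hecke--Maass cuspidal newforms of trivial character whose level divides $D$. We scale them to have positive first Fourier coefficient, so that the even ones are real, and to have norm one in $L^2(\mathbb X)$. For $\psi\in\cB$ we write $N$ for the level, $\frac14+r^2$ for the Laplace eigenvalue, $\lambda(n)$ for the Hecke eigenvalues, and $w_p=-\sqrt p\,\lambda(p)$ for the Atkin--Lehner sign at $p\mid N$. Since $|\phi_\chi|^2$ is even, $\mu_\chi(\psi)=0$ for odd $\psi$. Thus $\mu_\chi(\psi)$ is always real.

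The fluctuations have mean square of order at most $T^{-1}$. Our first result shows that the expected value is negligible on this scale.

\begin{theorem}\label{thm:EV}
For $\psi\in\cB$ and every $\varepsilon>0$,
\[
 \frac1T\sum_{T\le t_\chi\le2T}|\mu_\chi(\psi)|\ll T^{-1/2}(\log T)^{-1/8+\varepsilon}.
\]
\end{theorem}

By a \emph{progression of index $n$} we mean a coset $\cF$ of a subgroup of index $n$ in the character group $\widehat\cC$. Examples are the full group, the even characters, and $\{\chi_0\chi_1^k:k\in\Z\}$ for any $\chi_0,\chi_1$ with $t_{\chi_1}\ne0$. Fix $\Phi\in C_c^\infty(0,\infty)$, extended by zero, put $\widetilde\Phi=\int_0^\infty\Phi(y)\,\dd y/y$, and define
\[
 Q_\cF(\psi_1,\psi_2;T)=\sum_{\chi\in\cF}\mu_\chi(\psi_1)\mu_\chi(\psi_2)\,\Phi(t_\chi/T).
\]
All L-functions below are taken without gamma factors. For odd $\psi$ set $W(\psi)=0$. For even $\psi$ set
\[
 W(\psi)=A(\psi)\,L(\tfrac12,\psi)L(\tfrac12,\psi\otimes\eta)\,V(\psi),
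\]
where
\begin{gather*}
 V(\psi)=\frac{\Gamma(\frac14+\frac{ir}2)^2\,\Gamma(\frac14-\frac{ir}2)^2}{2\pi\,\Gamma(\frac12+ir)\Gamma(\frac12-ir)},\\
 A(\psi)=\frac3{\pi\sqrt D}\prod_{p\mid N}\frac1{p+w_p}\prod_{p\mid D/N}\frac{p+1+\sqrt p\,\lambda(p)}{(p+1)^2}.
\end{gather*}
Our main theorem is the following.

\begin{theorem}\label{thm:QV}
Let $\psi_1,\psi_2\in\cB$, and let $\cF$ be a progression of index $n$. Then
\[
 \lim_{T\to\infty}Q_\cF(\psi_1,\psi_2;T)=
 \begin{cases}n^{-1}\widetilde\Phi\,H(\psi)W(\psi),&\text{if }\psi_1=\psi_2=\psi,\\ 0,&\text{if }\psi_1\ne\psi_2,\end{cases}
\]
where $H(\psi)>0$ is the Euler product \eqref{eq:H}. If $\cF=\widehat\cC$, the error is $O(T^{-\delta})$ for an absolute constant $\delta>0$.
\end{theorem}

The off-diagonal case holds in a stronger form, which applies to every subfamily.

\begin{theorem}\label{thm:abs}
If $\psi_1,\psi_2\in\cB$ are distinct, then for every $\varepsilon>0$,
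\[
 \sum_{T\le t_\chi\le2T}|\mu_\chi(\psi_1)\mu_\chi(\psi_2)|\ll(\log T)^{-1/4+\varepsilon}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm:QV} and \ref{thm:abs} also hold with the weight $L(1,\chi^2)^2$ inserted, in which case $H(\psi)$ is replaced by $1$. The proofs are the same, with \S\ref{sec:diag} omitted. Oldforms give nothing new, since $\mu_\chi(\psi(d\,\cdot))=\mu_\chi(\psi)$ for $d\mid D/N$ (Remark \ref{rem:old}). So Theorem \ref{thm:QV} determines the variance on the span of all Maass cusp forms on $\mathbb X$.
\end{remark}

\begin{remark}
We do not treat even discriminants, ramified characters or non-cuspidal observables. For a general progression, the case $\psi_1=\psi_2$ uses Ratner's theorem and we give no rate.
\end{remark}

The number $V(\psi)$ is the classical variance of $\psi$, that is, the integral over all times of its autocorrelation under the geodesic flow \cite[Appendix A]{LS}. Theorem \ref{thm:QV} therefore confirms the physical prediction up to an arithmetic factor. The predicted Gaussian law does not hold: by Theorem \ref{thm:EV}, the numbers $t_\chi^{1/2}\mu_\chi(\psi)$ tend to zero in probability, even when their variance is positive.

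\medskip

For the full families of holomorphic and Maass forms on the modular surface, the quantum variance was found by Luo--Sarnak \cite{LS}, Zhao \cite{Zh} and Sarnak--Zhao \cite{SZ}. Nelson \cite{Ne} treated quaternion algebras by the theta correspondence, and Huang \cite{Hu} treated Eisenstein series. The closest earlier work is \cite{HL}. There $F$ has class number one, $D$ is a product of two primes congruent to $3$ modulo $4$, the family consists of the even forms, and the observables are newforms of level $D$. That setting is a case of Theorem \ref{thm:QV} with $n=2$. No result of \cite{HL} is used below.

The Watson--Ichino formula, worked out for dihedral forms by Humphries--Khan \cite{HK}, expresses $\mu_\chi(\psi)^2$ through central L-values and loses the sign of $\mu_\chi(\psi)$. We use instead a seesaw identity, which writes $\mu_\chi(\psi)$ itself as a product of two periods along closed geodesics. The adelic form of this identity is due to Cai--Fan--Jiang \cite{CFJ}; we derive the explicit version that we need. One period is independent of $\chi$, and it produces the factor $L(\frac12,\psi)L(\frac12,\psi\otimes\eta)$. The other is a Fourier coefficient on $\cC$. Parseval's identity then turns the variance, twisted by $\chi^2(\fa)$, into an equidistribution problem. This way of averaging periods comes from Reznikov \cite{Re} and Venkatesh \cite{Ve}, and it was combined with Ratner's theorem by Nelson--Venkatesh \cite{NV}.

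Our twisted formula saves a power, uniformly for short twists. This lets us remove the weights by a short Dirichlet polynomial, as in \cite{SZ,Hu}. It also supplies the input for the fractional moment method of Radziwi\l\l--Soundararajan \cite{RS}. Fractional moments were used to decorrelate periods, under GRH, in \cite{HL} and by Blomer--Brumley \cite{BB}.

Throughout, implied constants may depend on $D$, $\Phi$, $\varepsilon$ and the observables. The letter $\delta$ denotes a positive absolute constant that may change from line to line. We use the bound $|\lambda(p)|\le2p^\vartheta$ with $\vartheta=7/64$, and its archimedean analogue \cite{KS}.

\section{Preliminaries}

\subsection{The group $\cC$}\label{sec:C}

Let $h_F$ be the class number and $\epsilon_F>1$ the fundamental unit, and put
\[
 R=h_F\log\epsilon_F=\tfrac12\sqrt D\,L(1,\eta).
\]
The map $\iota$ has open image of index $h_F$, and its kernel is generated by $\epsilon_F/\epsilon_F'$. So $\cC$ is the product of a circle and a finite group, its group of components is the narrow class group, and it has volume $4R$ for the measure induced by $\dd^\times y=\dd y/|y|$. We write $\dd\tau$ for its Haar probability measure.

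An ideal is trivial in $\cC$ exactly when it is generated by a rational number. In particular $\fa'=\fa^{-1}$ in $\cC$. If $\fa^m$ is rational then $\fa=\fa'$, and hence
\begin{equation}\label{eq:torsion}
 \text{an ideal of finite order in $\cC$ has order at most $2$.}
\end{equation}
By genus theory, the map $\fc\mapsto\big((\frac{\Nm\fc}{p})\big)_{p\mid D}$ on ideals prime to $D$ identifies $\cC/\cC^2$ with the group of sign vectors of product $1$. Thus $|\cC/\cC^2|=2^{\omega(D)-1}$, and $\cC$ has $2^{\omega(D)}$ elements of order at most $2$. They are the ideals $\fd_d$ of norm $d$, for $d\mid D$.

For a smooth function $E$ on $\cC$ and $\Omega\in\widehat\cC$, put $P(E,\Omega)=\int_\cC E(\tau)\Omega(\tau)\,\dd\tau$. The character $\Omega$ has exactly $\frac12\sum_{d\mid D}\Omega(\fd_d)$ square roots. So Parseval's identity gives, for $b\in\cC$,
\begin{equation}\label{eq:parseval}
 \sum_{\chi}\overline{\chi(b)}^{\,2}P(E_1,\chi^2)\overline{P(E_2,\chi^2)}
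 =\frac12\sum_{d\mid D}\int_\cC E_1(\tau b\fd_d)\overline{E_2(\tau)}\,\dd\tau .
\end{equation}

\subsection{The Rankin--Selberg method}

For even $\psi\in\cB$, let
\[
 \psi^\natural(z)=\sqrt y\sum_{n\ne0}\lambda(|n|)K_{ir}(2\pi|n|y)e(nx),
\]
and let $\|\psi^\natural\|$ be its norm on $\Gamma_0(N)\backslash\HH$. Then $\psi=\psi^\natural/(\sqrt\nu\,\|\psi^\natural\|)$, where $\nu=\prod_{p\mid D/N}(p+1)$.

Let $g$ be $\psi^\natural$ or $\phi_\chi$, with level $q$ and spectral parameter $t$. Unfolding an Eisenstein series against $|g|^2$ gives
\[
 \|g\|^2=\frac{\pi\operatorname{area}(\Gamma_0(q)\backslash\HH)}{4\cosh\pi t}\operatorname*{Res}_{s=1}\sum_{n\ge1}\frac{|\lambda_g(n)|^2}{n^s}.
\]
In both cases the series equals $\zeta(s)L(s,\Ad g)\zeta(2s)^{-1}\prod_{p\mid q}(1+p^{-s})^{-1}$. Hence
\begin{equation}\label{eq:norms}
 \|\psi^\natural\|^2=\frac{N L(1,\Ad\psi)}{2\cosh\pi r},\qquad
 \|\phi_\chi\|^2=\frac{D\,L(1,\eta)L(1,\chi^2)}{2\cosh\pi t_\chi}.
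\end{equation}

\subsection{Hecke L-functions}

Define $\alpha$ by $\zeta_F(s)^{-2}=\sum_\fa\alpha(\fa)\Nm\fa^{-s}$, with $\alpha$ the square of the M\"obius function of $F$ under convolution. Put
\[
 M_X(\chi)=\sum_\fa\frac{\alpha(\fa)\chi^2(\fa)}{\Nm\fa}\,e^{-\Nm\fa/X}.
\]

\begin{lemma}\label{lem:approx}
Let $X=T^{1/1000}$. For all $\chi$ with $t_\chi\asymp T$, both $L(1,\chi^2)^{-2}$ and $M_X(\chi)$ are $O(T^\varepsilon)$. For all but $O(T^{1/200})$ of them,
\[
 L(1,\chi^2)^{-2}=M_X(\chi)+O(T^{-\delta}).
\]
\end{lemma}

\begin{proof}
The bound for $M_X$ is trivial, and $L(1,\chi^2)\gg T^{-\varepsilon}$ by Hoffstein--Lockhart \cite{HoL}.

Thorner and Zaman \cite[Theorem 1.2]{TZ} show that the cuspidal L-functions on $\mathrm{GL}_2/\Q$ of analytic conductor at most $Q$ have in total $O((QT)^{c(1-\sigma)})$ zeros with $\Re s>\sigma$ and $|\Im s|\le T$, where $c$ is absolute. Each $L(s,\chi^2)$ is such a function, with $Q\ll T^2$, and each arises from $O(1)$ characters $\chi$. Put $\delta_1=1/(600c)$. Outside $O(T^{1/200})$ characters, $L(s,\chi^2)$ then has no zero with $\Re s>1-\delta_1$ and $|\Im s|\le T$.

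For such $\chi$, the Borel--Carath\'eodory and three circles theorems give $L(s,\chi^2)^{-1}\ll T^\varepsilon$ when $\Re s\ge1-\delta_1/2$ and $|\Im s|\le T/2$. In the formula
\[
 M_X(\chi)=\frac1{2\pi i}\int_{(1)}L(1+s,\chi^2)^{-2}\,\Gamma(s)X^s\,\dd s
\]
we move the part $|\Im s|\le T/2$ of the contour to $\Re s=-\delta_1/2$. The pole at $0$ gives $L(1,\chi^2)^{-2}$, and the rest is $O(X^{-\delta_1/2}T^\varepsilon)$.
\end{proof}

\subsection{Theta series}

For $\tau\in\A_F^\times$ let
\[
 \theta(z,\tau)=\sqrt y\sum_{\substack{\xi\in F\\ (\xi\tau)_f\in\widehat\cO}}e(v_1v_2x)\,e^{-\pi(v_1^2+v_2^2)y},
 \qquad (v_1,v_2)=|\tau|^{-1/2}(\xi\tau)_\infty .
\]
This is a function of $\tau\in\cC$, and for $\chi\ne1$ we have
\begin{equation}\label{eq:theta}
 \phi_\chi(z)=R\int_\cC\theta(z,\tau)\chi(\tau)\,\dd\tau .
\end{equation}
Indeed, $\xi=0$ contributes nothing, and the other terms unfold to $\A_F^\times/\R_{>0}\widehat\cO^\times$. The group $F_\infty^\times/\R_{>0}$ covers $\R^\times$ twice, and $\int_0^\infty e^{-\pi a(u+1/u)}u^{it}\,\dd^\times u=2K_{it}(2\pi a)$. So the integral is $4\phi_\chi(z)/(4R)$.

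Now let $B$ be an indefinite quaternion algebra over $\Q$, possibly split, with a fixed identification $B_\infty=M_2(\R)$. Put $G=B^\times/\Q^\times$ and $G^0=\mathrm{PSL}_2(\R)$. We give $G(\Q)\backslash G(\A)$ its invariant probability measure. Let $\cM$ be an Eichler order of squarefree reduced discriminant $M$. For $g,h\in B_\A^\times$ put
\[
 \Theta_\cM(z;g,h)=y\sum_{\substack{\beta\in B\\ (g^{-1}\beta h)_f\in\widehat\cM}}e(x\det U)\,e^{-\pi\|U\|^2y},
 \qquad U=\frac{(g^{-1}\beta h)_\infty}{|\nr(g^{-1}h)|_\A^{1/2}},
\]
where $\|U\|^2$ is the sum of the squares of the entries. In $z$ this is $\Gamma_0(M)$-invariant and of moderate growth.

\begin{lemma}\label{lem:shimizu}
Let $N\mid M$.

\textup{(i)} We have $\sum_{\gamma\in\Gamma_0(M)\backslash\Gamma_0(N)}\Theta_\cM(\gamma z;g,h)=\sum_{\cM'}\Theta_{\cM'}(z;g,h)$, where $\cM'$ runs over the orders containing $\cM$ of reduced discriminant $N$.

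\textup{(ii)} Let $\cM'$ be such an order and $\psi$ an even newform of level $N$. Let $f$ be a real unit vector, invariant under $\widehat{\cM'}{}^\times\mathrm O(2)$, in the Jacquet--Langlands transfer of $\psi$ to $G$. Let $\cA$ be the hyperbolic area of $\cM'^1\backslash\HH$, where $\cM'^1$ is the group of units of norm one. Then
\[
 \int_{\Gamma_0(N)\backslash\HH}\psi^\natural(z)\Theta_{\cM'}(z;g,h)\,\dd\mu(z)=\frac{4\|\psi^\natural\|^2}{\cA}f(g)f(h).
\]
\end{lemma}

\begin{proof}
(i) This is a computation in the Weil representation at each $p\mid M/N$. The dual lattice $\cM_p^\#$ contains $\cM_p$ with index $p^2$. The identity coset contributes $1_{\cM_p}$. The other $p$ cosets together contribute $\pm1_S$, where $S=\{\beta\in\cM_p^\#:\nr\beta\in\Z_p\}$ and the sign is $+$ exactly when $B_p$ is split. If $B_p$ is ramified, then $S=\cM_p$ and the total is $0$. If $B_p$ is split, then $S$ is the union of the two maximal orders containing $\cM_p$, whose intersection is $\cM_p$. The total is then the sum of their characteristic functions.

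(ii) By Shimizu's theorem \cite{Shi}, in the form given by Watson \cite[\S2.2]{Wat}, the left side is a constant multiple of $f(g)f(h)$, and the integral of $\Theta_{\cM'}(z;g,h)f(h)$ over $h$ is a constant multiple of $f(g)\psi^\natural(z)$. To find the constants, view $f$ as a function on $\cM'^1\backslash\HH$ and integrate against $\dd\mu$. The coefficient of $e(x)$ in the second integral, at a point $z_1$, unfolds to
\[
 2y\int_\HH e^{-2\pi y\cosh d(z_1,z_2)}f(z_2)\,\dd\mu(z_2)=4\sqrt y\,K_{ir}(2\pi y)f(z_1).
\]
So that integral is $4f(z_1)\psi^\natural(z)$. Pairing with $\psi^\natural$ and using $\int f^2\,\dd\mu=\cA$ proves (ii).
\end{proof}

\section{Matrix coefficients as periods}

In this section we prove the seesaw identity and separate its archimedean factor.

\subsection{The seesaw identity}

Fix integral ideals $\fc$, prime to $D$, representing $\cC/\cC^2$. For each of them let
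\[
 B_\fc=F\oplus Fj,\qquad j^2=1/\Nm\fc,\qquad j\xi=\xi'j,\qquad \cM_\fc=\cO\oplus\fc j .
\]
We embed $B_\fc$ in $M_2(\R)$ by $\xi\mapsto\operatorname{diag}(\xi,\xi')$ and $j\mapsto\Nm\fc^{-1/2}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\cM_\fc$ is an order of reduced discriminant $D$, hence an Eichler order. The algebra $B_\fc$ is ramified exactly at those $p\mid D$ with $(\frac{\Nm\fc}p)=-1$. By \S\ref{sec:C}, every indefinite algebra of discriminant dividing $D$ occurs exactly once. A $\widehat\cM_\fc^\times$-invariant automorphic form on $G(\A)$ restricts to a function on $\cC$.

\begin{proposition}\label{prop:seesaw}
Let $\psi\in\cB$ be even. If $\prod_{p\mid N}w_p=-1$, then $\mu_\chi(\psi)=0$ for all $\chi$. Otherwise, let $\fc$ be such that $B_\fc$ is ramified exactly at the primes $p\mid N$ with $w_p=-1$. Choose $\cM'\supset\cM_\fc$, $f$ and $\cA$ as in Lemma \ref{lem:shimizu}. Then
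\begin{equation}\label{eq:seesaw}
 \mu_\chi(\psi)\|\phi_\chi\|^2=\frac{8R^2\|\psi^\natural\|}{2^{\omega(N)}\cA\sqrt\nu}\,\chi(\fc)\,P(f,1)\,P(f,\chi^2).
\end{equation}
\end{proposition}

\begin{proof}
For $a,b\in\A_F^\times$ we have $a(\xi_1+\xi_2j)b=ab\,\xi_1+ab'\xi_2\,j$. Comparing definitions gives
\[
 \Theta_{\cM_\fc}(z;a^{-1},b)=\theta(z,ab)\,\overline{\theta(z,ab'\fc^{-1})}.
\]
The homomorphism $(a,b)\mapsto(ab,ab^{-1})$ maps $\cC\times\cC$ onto the group of pairs whose ratio lies in $\cC^2$. Since $b'=b^{-1}$ in $\cC$, equation \eqref{eq:theta} gives
\[
 |\phi_\chi(z)|^2=\frac{R^2}{2^{\omega(D)-1}}\sum_\fc\chi(\fc)\int_\cC\int_\cC\Theta_{\cM_\fc}(z;a^{-1},b)\chi^2(b)\,\dd a\,\dd b .
\]
Integrating against $\psi^\natural$ and applying both parts of Lemma \ref{lem:shimizu}, we obtain
\begin{equation}\label{eq:allgenera}
 \int_{\mathbb X}\psi^\natural|\phi_\chi|^2\,\dd\mu
 =\frac{R^2}{2^{\omega(D)-1}}\sum_\fc\chi(\fc)\sum_{\cM'\supset\cM_\fc}\frac{4\|\psi^\natural\|^2}{\cA}P(f,1)P(f,\chi^2),
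\end{equation}
where $f$ and $\cA$ depend on $\cM'$.

For $p\mid D$, let $\varpi_p$ be the idele equal to $\sqrt D$ at $p$ and to $1$ elsewhere. It represents $\fd_p$, it normalizes $\widehat\cM_\fc$, and its norm has valuation one at $p$.

The inner sum in \eqref{eq:allgenera} is empty unless $B_\fc$ is split at every $p\mid D/N$. In that case it has $2^{\omega(D/N)}$ terms, because each $\cM_{\fc,p}$ with $p\mid D/N$ lies in two maximal orders. These two orders are exchanged by $\varpi_p$. As $\chi^2(\fd_p)=1$, all the terms are equal.

For $p\mid N$, the element $\varpi_p$ acts on $f$ by $w_p$ if $B_\fc$ is split at $p$, and by $-w_p$ otherwise. The period $P(f,1)$ vanishes unless all these signs are $+1$. This leaves only the ideal $\fc$ in the statement, which exists exactly when $\prod w_p=1$.
\end{proof}

If $\psi$ is even and $\prod w_p=-1$, then $L(\frac12,\psi)=0$ by the functional equation, so $W(\psi)=0$.

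\begin{remark}\label{rem:old}
Let $d\mid D/N$. Then $\psi(dz)$ is the image of $\psi$ under the Atkin--Lehner involution $W_d$ of $\mathbb X$. By \cite{AL}, this involution carries $|\phi_\chi|^2$ to a multiple of $|\phi_{\chi\eta_d}|^2$, where $\eta_d$ is the genus character $(\frac{\Nm\,\cdot}{d})$. Since $\eta_d(\fc)=1$, equations \eqref{eq:seesaw} and \eqref{eq:norms} give $\mu_\chi(\psi(d\,\cdot))=\mu_{\chi\eta_d}(\psi)=\mu_\chi(\psi)$.
\end{remark}

\subsection{The archimedean factor}

Let $\psi$, $\fc$ and $f$ be as in \eqref{eq:seesaw}, and let $\pi=\pi_\infty\otimes\pi_f$ be the representation generated by $f$. Write $a(y)=\operatorname{diag}(y,1)$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We realize $\pi_\infty$ in its Kirillov model, inside $L^2(\R^\times,\dd^\times y)$. Thus
\[
 (n(x)v)(y)=e(xy)v(y),\qquad (a(u)v)(y)=v(uy),
\]
and every function in $C_c^\infty(\R^\times)$ is a smooth vector. The spherical unit vector is
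\[
 v_0(y)=2\sqrt{\cosh(\pi r)/\pi}\ \sqrt{|y|}\,K_{ir}(2\pi|y|).
\]
Let $v\mapsto f_v$ be the equivariant isometry from $\pi_\infty$ into $\pi$ with $f_{v_0}=f$. For smooth $v$, the form $f_v$ is bounded, and so are its derivatives.

Put $Z(v,t)=\int_{\R^\times}v(y)|y|^{2it}\,\dd^\times y$, which converges absolutely for smooth $v$. The functionals $v\mapsto Z(v,t_\chi)$ and $v\mapsto P(f_v,\chi^2)$ transform by the same character of $a(\R^\times)$. By the uniqueness of toric functionals \cite{Wa}, there are numbers $\rho_\psi(\chi^2)$ such that
\begin{equation}\label{eq:rho}
 P(f_v,\chi^2)=\rho_\psi(\chi^2)\,Z(v,t_\chi)\qquad\text{for all smooth }v.
\end{equation}
The Mellin transform of the Bessel function is
\begin{equation}\label{eq:Z0}
 Z(v_0,t)=\sqrt{\cosh\pi r}\ \pi^{-1-2it}\,\Gamma(\tfrac14+it+\tfrac{ir}2)\Gamma(\tfrac14+it-\tfrac{ir}2).
\end{equation}
By Stirling's formula this is $2\sqrt{\cosh\pi r}\,t^{-1/2}e^{-\pi t}e^{i\beta(t)}(1+O(1/t))$ as $t\to\infty$, where the real number $\beta(t)$ does not depend on $\psi$. Together with \eqref{eq:norms} and \eqref{eq:seesaw}, this gives
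\begin{equation}\label{eq:mu}
 L(1,\chi^2)\mu_\chi(\psi)=\kappa(\psi)\,e^{i\beta(t_\chi)}\chi(\fc)\,\frac{\rho_\psi(\chi^2)}{\sqrt{t_\chi}}\big(1+O(t_\chi^{-1})\big),
\end{equation}
with the real constant
\begin{equation}\label{eq:kappa}
 \kappa(\psi)=\frac{16R^2\sqrt{\cosh\pi r}\,\|\psi^\natural\|\,P(f,1)}{2^{\omega(N)}\cA\sqrt\nu\,D\,L(1,\eta)} .
\end{equation}

To detect the range $t_\chi\asymp T$, we use the element
\[
 g_T=n(-1/\pi)\,a(1/T),\qquad (g_Tv)(y)=e^{-2iy}v(y/T).
\]
Fix $v\in C_c^\infty(\R^\times)$, and a compact neighbourhood $J\subset\R^\times$ of its support. Then
\[
 Z(g_Tv,t)=T^{2it}\int v(y)\,e^{2i(t\log|y|-Ty)}\,\dd^\times y,
\]
and the only stationary point is $y=t/T$. Stationary phase and integration by parts give
\begin{equation}\label{eq:stat}
 Z(g_Tv,t)=\begin{cases}e^{i\gamma(t,T)}\sqrt{\pi/|t|}\;v(t/T)+O(T^{-3/2}),&t/T\in J,\\ O\big((T+|t|)^{-10}\big),&t/T\notin J,\end{cases}
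\end{equation}
where $\gamma(t,T)$ is real and independent of $v$.

Apply \eqref{eq:parseval} with $b=1$ to the bounded function $E_1(\tau)=E_2(\tau)=f_v(\tau g_T)$, where $v(y)=1$ for $1\le|y|\le2$. By \eqref{eq:rho}, \eqref{eq:stat} and a dyadic summation,
\begin{equation}\label{eq:apriori}
 \sum_{|t_\chi|\le T}|\rho_\psi(\chi^2)|^2\ll T\qquad(T\ge1).
\end{equation}

\section{Translates of closed geodesics}

In this section we evaluate the right side of \eqref{eq:parseval}. Fix $\fc$ and write $\cM=\cM_\fc$. Let $f_1,f_2$ be smooth $\widehat\cM^\times$-invariant vectors in infinite-dimensional cuspidal representations of $G(\A)$. For $b\in\cC$ put
\[
 I(b,T)=\int_\cC f_1(\tau bg_T)\overline{f_2(\tau g_T)}\,\dd\tau .
\]
By strong approximation, $Y_0=G(\Q)\backslash G(\A)/\widehat\cM^\times$ is the single $G^0$-orbit $\cM^1\backslash G^0$. Fix a nonnegative $\varrho\in C_c^\infty(1,2)$ of integral one. Replacing $\tau$ by $\tau\iota(y)$ gives
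\begin{equation}\label{eq:arc}
 I(b,T)=\int_\cC\int\varrho(y)\,f_1(\tau b\,a(y)g_T)\overline{f_2(\tau a(y)g_T)}\,\dd y\,\dd\tau .
\end{equation}

\begin{lemma}\label{lem:mix}
If $\fb$ is an integral ideal, then $I(\fb,T)=\langle\fb f_1,f_2\rangle+O(\Nm\fb\;T^{-1/20})$. Here $\fb f_1$ is the right translate of $f_1$ by a finite idele $b$ generating $\fb$.
\end{lemma}

\begin{proof}
We use the thickening argument of Margulis (see \cite{KM}), keeping track of the level. The function $E=(\fb f_1)\overline{f_2}$ and its first derivatives along $G^0$ are bounded independently of $\fb$. It is invariant under $\mathcal U=\widehat\cM^\times\cap b\widehat\cM^\times b^{-1}$. This group has index $O(\Nm\fb^2)$ in $\widehat\cM^\times$ and satisfies $\nr\mathcal U=\widehat\Z^\times$. So $E$ lives on a connected congruence cover $Y$ of $Y_0$ of volume $O(\Nm\fb^2)$, for a fixed Haar measure on $G^0$.

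Let $\mathcal S$ be the $L^2$ Sobolev norm of order one on $Y$. Then $\mathcal S(E)\ll\Nm\fb$. Selberg's bound $\lambda_1(Y)\ge3/16$ holds for $Y$ by the Jacquet--Langlands correspondence. Consequently, uniformly in $Y$,
\begin{equation}\label{eq:decay}
 \int_YE(x\,a(1/T))\Psi(x)\,\dd x=\langle\fb f_1,f_2\rangle\int_Y\Psi+O\big(T^{-1/5}\mathcal S(E)\mathcal S(\Psi)\big).
\end{equation}

Fix $\tau$. The inner integral in \eqref{eq:arc} is $\int\varrho(y)E\big(\tau a(y)n(-1/\pi)a(1/T)\big)\,\dd y$. If $q$ is lower triangular and within $\Delta$ of the identity, then $a(T)\,q\,a(1/T)$ is within $O(\Delta)$ of the identity. So inserting $q$ in front of $a(1/T)$ changes the integral by $O(\Delta)$. We average over $q$ with a smooth bump function of mass one at scale $\Delta$.

The map $(y,q)\mapsto a(y)n(-1/\pi)q=n(-y/\pi)a(y)q$ is a diffeomorphism onto an open subset of $G^0$. The average therefore equals $\int_{G^0}\Psi_0(g)E(\tau g\,a(1/T))\,\dd g$, where $\Psi_0$ has mass one, is supported in a fixed compact set, and has $C^1$ norm $O(\Delta^{-3})$.

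On that compact set, the fibres of the map $g\mapsto\tau g\in Y$ have bounded size, uniformly in $\tau$ and $\fb$. This is because the same holds for the map to $Y_0$, in which $\cC$ has compact image. The push-forward $\Psi$ of $\Psi_0$ to $Y$ thus has mass one and $\mathcal S(\Psi)\ll\Delta^{-3}$. By \eqref{eq:decay}, the total error is $O(\Delta+\Nm\fb\,\Delta^{-3}T^{-1/5})$. Take $\Delta=T^{-1/20}$.
\end{proof}

\begin{lemma}\label{lem:ratner}
If $b\in\cC$ is not the class of a fractional ideal, then $I(b,T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Represent $b$ as the product of a finite idele and $\iota(y_0)$. Fix an idele $\tau$ and consider the point $x=(\tau b,\tau)$ of $Y_0\times Y_0$, on which $G^0$ acts diagonally. The stabilizers of its two coordinates are commensurable with $a(y_0)^{-1}\Gamma a(y_0)$ and $\Gamma$, where $\Gamma=\tau_\infty^{-1}\cM^1\tau_\infty$.

Suppose that these two lattices are commensurable. Then $a(y_0)$ lies in the commensurator of $\cM^1$ in $\mathrm{PGL}_2(\R)$, which is $G(\Q)$. Being diagonal, $a(y_0)$ then comes from some $\xi\in F^\times$. Hence $\iota(y_0)=\xi_f^{-1}$ in $\cC$, and $b$ is the class of an ideal, contrary to hypothesis.

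So $xG^0$ is not a closed orbit of finite volume. The diagonal is a maximal connected subgroup of $G^0\times G^0$, and Ratner's orbit closure theorem \cite{Ra} shows that $xG^0$ is dense. For a dense orbit, Shah's theorem on expanding translates \cite[Theorem 1.4]{Sh} states that
\[
 \int_\R w(s)\,E\big(x\,n(s)a(1/T)\big)\,\dd s\longrightarrow\int_\R w\cdot\int_{Y_0\times Y_0}E
\]
for every $w\in L^1(\R)$ and every continuous $E$ vanishing at infinity, the last integral being an average.

The function $E=f_1\otimes\overline{f_2}$ vanishes at infinity and has mean zero, as do its translates. Now $a(y)g_T=n(-y/\pi)a(1/T)a(y)$. Cut the support of $\varrho$ into short intervals and freeze the last factor $a(y)$ on each, which is allowed by uniform continuity. We find that the inner integral in \eqref{eq:arc} tends to zero. Dominated convergence in $\tau$ finishes the proof.
\end{proof}

\section{Weighted quantum variance}\label{sec:weighted}

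In this section we evaluate the case $k=2$ of the twisted sums
\[
 S_k(u,\fa)=\sum_\chi\chi(u)\chi^2(\fa)\,L(1,\chi^2)^k\,\mu_\chi(\psi_1)\mu_\chi(\psi_2)\,\Phi(t_\chi/T),
\]
where $u\in\cC$ and $\fa$ is an integral ideal.

For $\psi\in\cB$ and $p\nmid N$, let $\sigma_p(i)$ be the normalized spherical matrix coefficient of $\psi$ at $\operatorname{diag}(p^i,1)$. Then $\sigma_p(-i)=\sigma_p(i)$, and
\begin{equation}\label{eq:sigma}
 \sigma_p(0)=1,\qquad\sigma_p(1)=\frac{\sqrt p\,\lambda(p)}{p+1},\qquad\sigma_p(2)=\frac{p\lambda(p)^2-p-1}{p(p+1)}.
\end{equation}
This sequence is positive definite, so $\sigma_p(i)=\int z^i\,\dd\nu_p(z)$ for a probability measure $\nu_p$ on the unit circle. For each split prime $p$ fix a factorization $p\cO=\fp\fp'$, and put
\[
 m(\fa)=\prod_{p\text{ split}}\sigma_p(\operatorname{ord}_\fp\fa-\operatorname{ord}_{\fp'}\fa).
\]
Note that $|m(\fa)|\le1$.

\begin{theorem}\label{thm:weighted}
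Uniformly in $\fa$,
\begin{equation}\label{eq:S2}
 S_2(1,\fa)=1_{\psi_1=\psi_2}\,\widetilde\Phi\,W(\psi_1)\,m(\fa)+O(\Nm\fa\;T^{-1/20}).
\end{equation}
If $\psi_1=\psi_2$ and $u\ne1$ has finite order, then $S_2(u,\fa)\to0$ for each fixed $\fa$.
\end{theorem}

\begin{proof}
We may assume that \eqref{eq:seesaw} applies to both forms, with ideals $\fc_1,\fc_2$ and vectors $f_1,f_2$, since otherwise both sides vanish. Let $v_1=\Phi$, and let $v_2\in C_c^\infty(0,\infty)$ equal $1$ on the support of $\Phi$. Put $E_i(\tau)=f_{i,v_i}(\tau g_T)$.

Since $\mu_\chi(\psi_2)$ is real, we may conjugate it. The phases $e^{i\beta}$ in \eqref{eq:mu} then cancel, and so do the phases $e^{i\gamma}$ in \eqref{eq:stat}. Using \eqref{eq:rho}, and bounding the errors by \eqref{eq:apriori}, we get
\begin{equation}\label{eq:model}
 S_2(u,\fa)=\frac{\kappa(\psi_1)\kappa(\psi_2)}\pi\sum_\chi\chi(u\fc_1\fc_2^{-1})\chi^2(\fa)P(E_1,\chi^2)\overline{P(E_2,\chi^2)}+O(T^{-1}).
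\end{equation}
If $u\fc_1\fc_2^{-1}\notin\cC^2$, then multiplying $\chi$ by a suitable quadratic character changes the sign of the sum, so the sum is zero. In both cases of the theorem we may therefore assume that $\fc_1=\fc_2$ and $u=b^{-2}$, with $b=1$ if $u=1$. By \eqref{eq:parseval}, the sum in \eqref{eq:model} is then
\[
 \frac12\sum_{d\mid D}I(b\,\fa'\fd_d,T),
\]
where $I$ is formed with $f_{1,v_1}$ and $f_{2,v_2}$.

If $u\ne1$ has finite order, then $b$ has finite order greater than $2$. By \eqref{eq:torsion} it is not the class of an ideal, so neither is $b\,\fa'\fd_d$. Lemma \ref{lem:ratner} gives the second assertion.

If $u=1$, Lemma \ref{lem:mix} evaluates the sum as
\[
 \frac12\sum_{d\mid D}\langle\fa'\fd_df_{1,v_1},f_{2,v_2}\rangle+O(\Nm\fa\;T^{-1/20}).
\]
For $\psi_1\ne\psi_2$ the two representations are orthogonal, and the main term is zero. For $\psi_1=\psi_2$ the matrix coefficients factor over the places:
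\begin{itemize}
\item the real place gives $\langle v_1,v_2\rangle=\widetilde\Phi$;
\item the inert primes act trivially, and the split primes give $m(\fa)$;
\item the ramified part of $\fa'$ only permutes the $\fd_d$, and the sum over $d$ gives $\prod_{p\mid D}I_p$, where
\end{itemize}
\begin{equation}\label{eq:Ip}
 I_p=2\quad(p\mid N),\qquad I_p=1+\sigma_p(1)\quad(p\mid D/N).
\end{equation}
In Appendix \ref{app} we show that $\kappa(\psi)^2\prod_{p\mid D}I_p=2\pi W(\psi)$. This proves \eqref{eq:S2}.
\end{proof}

\section{Diagonal terms}\label{sec:diag}

In this section we remove the weight $L(1,\chi^2)^2$. For split $p$ put
\[
 H_p=\int|1-z/p|^4\,\dd\nu_p(z)=1+\frac4{p^2}+\frac1{p^4}-4\Big(\frac1p+\frac1{p^3}\Big)\sigma_p(1)+\frac{2\sigma_p(2)}{p^2},
\]
and define
\begin{equation}\label{eq:H}
 H(\psi)=\prod_{p\mid D}\Big(1-\frac1p\Big)^2\prod_{\eta(p)=-1}\Big(1-\frac1{p^2}\Big)^2\prod_{\eta(p)=1}H_p .
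\end{equation}
Each $H_p$ is positive and equals $1+O(p^{-3/2+\vartheta})$, so the product converges to a positive number. Let $\dd\nu_p^*=H_p^{-1}|1-z/p|^4\,\dd\nu_p$, and define $m^*(\fa)$ like $m(\fa)$, using the moments of $\nu_p^*$ in place of $\sigma_p$. Comparing Euler factors, we see that
\begin{equation}\label{eq:euler}
 \sum_\fb\frac{\alpha(\fb)m(\fa\fb)}{\Nm\fb}=H(\psi)\,m^*(\fa).
\end{equation}
Since $\sigma_p(1)\ll p^{\vartheta-1/2}$ and $|m|\le1$, the Euler products also give
\begin{equation}\label{eq:conv}
 \sum_\fb\frac{|\alpha(\fb)m(\fa\fb)|}{\Nm\fb^{3/4}}\ll\Nm\fa,\qquad
 \sum_{\fa,\fb}\frac{|\alpha(\fa)\alpha(\fb)m(\fa\fb')|}{\Nm\fa\,\Nm\fb}<\infty .
\end{equation}

\begin{proposition}\label{prop:unweighted}
Uniformly in $\fa$,
\begin{equation}\label{eq:S0}
 S_0(1,\fa)=1_{\psi_1=\psi_2}\,\widetilde\Phi\,H(\psi_1)W(\psi_1)\,m^*(\fa)+O(\Nm\fa\;T^{-\delta}).
\end{equation}
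If $\psi_1=\psi_2$ and $u\ne1$ has finite order, then $S_0(u,\cO)\to0$.
\end{proposition}

\begin{proof}
Fix a compact interval $J\subset(0,\infty)$ containing the support of $\Phi$. For a function $U$ of $\chi$, put
\[
 \|U\|_\psi^2=\sum_{t_\chi/T\in J}L(1,\chi^2)^2\mu_\chi(\psi)^2|U(\chi)|^2 .
\]
Applying \eqref{eq:S2} with a smooth majorant of $J$ gives
\begin{equation}\label{eq:LS}
 \Big\|\sum_\fa c(\fa)\chi^2(\fa)\Big\|_\psi^2\ll\sum_{\fa,\fb}|c(\fa)c(\fb)|\Big(|m(\fa\fb')|+\Nm\fa\,\Nm\fb\;T^{-1/20}\Big).
\end{equation}
In particular $\|1\|_\psi\ll1$.

We first bound a single term by amplification. Given $\chi_0$ with $t_{\chi_0}/T\in J$, take $c(\fp)=\overline{\chi_0^2(\fp)}$ for the chosen prime $\fp$ above each split $p\in[P,2P]$, and $c=0$ otherwise. There are $\asymp P/\log P$ such primes, and $m(\fp_1\fp_2')\ll P^{2\vartheta-1}$ for $\fp_1\ne\fp_2$. Keeping only $\chi_0$ on the left of \eqref{eq:LS} and choosing $P=T^{1/50}$, we obtain
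\[
 L(1,\chi_0^2)^2\mu_{\chi_0}(\psi)^2\ll P^{-1/2}+P^2T^{-1/20}\ll T^{-1/100}.
\]
So the exceptional characters of Lemma \ref{lem:approx} are negligible, and with $X=T^{1/1000}$ we have
\begin{equation}\label{eq:close}
 \|L(1,\chi^2)^{-2}-M_X\|_\psi\ll T^{-\delta}.
\end{equation}
By Cauchy--Schwarz,
\[
 S_0(1,\fa)=\sum_\fb\frac{\alpha(\fb)}{\Nm\fb}e^{-\Nm\fb/X}S_2(1,\fa\fb)+O(T^{-\delta}).
\]
Now insert \eqref{eq:S2}. Its error terms contribute $O(\Nm\fa\,X^{1+\varepsilon}T^{-1/20})$. In the main term we may drop the exponential at a cost $O(\Nm\fa\,X^{-1/4})$, by \eqref{eq:conv} and the inequality $1-e^{-x}\le x^{1/4}$. Then \eqref{eq:euler} gives \eqref{eq:S0}.

For the last assertion, fix $X_0\ge1$. By \eqref{eq:LS},
\[
 \limsup_{T\to\infty}\|M_X-M_{X_0}\|_\psi^2\ll\sum_{\fa,\fb}\frac{|\alpha(\fa)\alpha(\fb)m(\fa\fb')|}{\Nm\fa\,\Nm\fb}\big(1-e^{-\Nm\fa/X_0}\big)\big(1-e^{-\Nm\fb/X_0}\big).
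\]
By \eqref{eq:conv}, the right side tends to zero as $X_0\to\infty$. In view of \eqref{eq:close}, it is enough to show for fixed $X_0$ that
\[
 \sum_\fb\frac{\alpha(\fb)}{\Nm\fb}e^{-\Nm\fb/X_0}S_2(u,\fb)\longrightarrow0 .
\]
This follows from Theorem \ref{thm:weighted} by dominated convergence, since $S_2(u,\fb)\ll1$.
\end{proof}

\section{Off-diagonal terms}\label{sec:off}

In this section we prove Theorem \ref{thm:abs} and deduce Theorem \ref{thm:QV}.

\subsection{Proof of Theorem \ref{thm:abs}}

Let $\lambda_1,\lambda_2$ be the Hecke eigenvalues of $\psi_1,\psi_2$. Put
\[
 P=\exp\Big(\frac{\log T}{(\log\log T)^2}\Big),\qquad \ell=2\big\lceil(\log\log T)^{3/2}\big\rceil .
\]
Sums over $p$ in this proof run over the split primes $p\le P$.

The twist $\psi_j\otimes\eta$ has conductor $D^2$, so it is not $\psi_i$. By Rankin--Selberg theory, $L(s,\psi_i\times\psi_j\otimes\eta)$ is holomorphic and nonzero at $s=1$. The same is true of $L(s,\psi_1\times\psi_2)$, while $L(s,\psi_i\times\psi_i)$ has a simple pole. Hence
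\begin{equation}\label{eq:mertens}
 \sum_p\frac{\lambda_i(p)\lambda_j(p)}p=\frac{1_{i=j}}2\log\log P+O(1).
\end{equation}
Define
\[
 y_p=\frac{\lambda_1(p)-\lambda_2(p)}{2\sqrt p},\qquad Y=\sum_py_p(z_p+\bar z_p),\qquad z_p=\chi^2(\fp).
\]

Following \cite{RS}, we use the truncated exponential $e_\ell(x)=\sum_{j\le\ell}x^j/j!$. Since $\ell$ is even, the derivative of $e_\ell(x)e_\ell(-x)$ is $\frac{x^\ell}{\ell!}(e_\ell(x)-e_\ell(-x))$, which is nonnegative for $x\ge0$. So $e_\ell(x)e_\ell(-x)\ge1$ and $e_\ell(x)>0$ for all real $x$. Take $\Phi\ge0$ with $\Phi=1$ on $[1,2]$. By Cauchy--Schwarz,
\begin{multline}\label{eq:CS}
 \Big(\sum_{T\le t_\chi\le2T}|\mu_\chi(\psi_1)\mu_\chi(\psi_2)|\Big)^2\\
 \le\Big(\sum_\chi\mu_\chi(\psi_1)^2e_\ell(-Y)\Phi(t_\chi/T)\Big)\Big(\sum_\chi\mu_\chi(\psi_2)^2e_\ell(Y)\Phi(t_\chi/T)\Big).
\end{multline}

Each of $e_\ell(\pm Y)$ is a linear combination of terms $\chi^2(\fa)$ with $\Nm\fa\le P^\ell=T^{o(1)}$. The absolute values of the coefficients sum to at most $(1+4P)^\ell=T^{o(1)}$. So \eqref{eq:S0} gives
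\begin{equation}\label{eq:random}
 \sum_\chi\mu_\chi(\psi_i)^2e_\ell(\pm Y)\Phi(t_\chi/T)=\widetilde\Phi\,H(\psi_i)W(\psi_i)\,\mathbb E_i\,e_\ell(\pm Y)+O(T^{-\delta}).
\end{equation}
Here $\mathbb E_i$ is the expectation when the $z_p$ are independent, with the laws $\nu_p^*$ attached to $\psi_i$.

The density of $\nu_p^*$ with respect to $\nu_p$ is $1+O(1/p)$. By \eqref{eq:sigma},
\[
 \mathbb E_i(z_p+\bar z_p)=\frac{2\lambda_i(p)}{\sqrt p}+O(p^{-1}),\qquad
 \mathbb E_i(z_p+\bar z_p)^2=2+O(p^{2\vartheta-1}).
\]
Also $y_p\ll p^{\vartheta-1/2}$, and $\sum p^{3\vartheta-3/2}$ converges. Taylor expansion at each prime now gives, for real $|s|\le2$,
\begin{equation}\label{eq:mgf}
 \log\mathbb E_i\,e^{sY}=\sum_p\Big(\frac{2s\,y_p\lambda_i(p)}{\sqrt p}+s^2y_p^2\Big)+O(1).
\end{equation}
By \eqref{eq:mertens}, this is $(\frac s2+\frac{s^2}4)\log\log P+O(1)$ for $i=1$, and $(-\frac s2+\frac{s^2}4)\log\log P+O(1)$ for $i=2$. Therefore
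\[
 \mathbb E_1e^{-Y}\ll(\log P)^{-1/4},\qquad \mathbb E_2e^{Y}\ll(\log P)^{-1/4},\qquad \mathbb E_ie^{2|Y|}\ll(\log P)^2 .
\]
Finally, $|e_\ell(x)-e^x|\le2^{-\ell}e^{2|x|}$, and $2^{-\ell}$ is smaller than any fixed power of $1/\log T$. So both factors in \eqref{eq:CS} are $O((\log P)^{-1/4})$. This proves Theorem \ref{thm:abs}. \qed

\subsection{Proof of Theorem \ref{thm:QV}}

For $\cF=\widehat\cC$, take $\fa=\cO$ in \eqref{eq:S0}. For a general progression and $\psi_1\ne\psi_2$, apply Theorem \ref{thm:abs} to finitely many dyadic ranges.

It remains to treat $\psi_1=\psi_2$. Fix $\chi_0\in\cF$, and let $\mathcal N\subset\cC$ be the annihilator of $\chi_0^{-1}\cF$, which is a group of order $n$. Orthogonality of characters gives
\[
 Q_\cF(\psi,\psi;T)=\frac1n\sum_{u\in\mathcal N}\overline{\chi_0(u)}\,S_0(u,\cO).
\]
By Proposition \ref{prop:unweighted}, the term $u=1$ gives the stated limit and the other terms tend to zero. \qed

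\section{The expected value}

In this section we prove Theorem \ref{thm:EV}. We repeat the argument of \S\ref{sec:off} with $\psi_1=\psi$, with $\mu_\chi(\psi_2)$ replaced by $T^{-1/2}$, and with $\lambda_2(p)$ replaced by $0$. The one new ingredient is the analogue of \eqref{eq:S0} for the counting measure.

Put $\widehat\Phi(x)=\int\Phi(s)e^{isx}\,\dd s$. By Poisson summation on $\cC$, the sum $T^{-1}\sum_\chi\chi^2(\fa)\Phi(t_\chi/T)$ is a fixed multiple of
\[
 \sum_{y>0,\ \iota(y)=\fa^2}\widehat\Phi(T\log y).
\]
Each such $y$ equals $\xi'/\xi$ for a generator $\xi$ of $\fa^2$. If $y\ne1$, then
\[
 |y^{1/2}-y^{-1/2}|=\frac{|\xi-\xi'|}{\Nm\fa}\ge\frac1{\Nm\fa}.
\]
The terms with $y\ne1$ therefore contribute $O(\Nm\fa^2T^{-2})$. The term $y=1$ occurs exactly when $\fa=\fa'$.

So the analogue of \eqref{eq:random} holds with the $z_p$ independent and uniform on the circle. Let $\mathbb E_2$ denote this expectation. With $y_p=\lambda(p)/(2\sqrt p)$, equations \eqref{eq:mgf} and \eqref{eq:mertens} give
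\[
 \mathbb E_1e^{-Y}\ll(\log P)^{-3/8},\qquad\mathbb E_2e^{Y}\ll(\log P)^{1/8}.
\]
Then \eqref{eq:CS} yields $T^{-1/2}\sum_{T\le t_\chi\le2T}|\mu_\chi(\psi)|\ll(\log P)^{-1/8}$, which proves the theorem. \qed

\appendix

\section{The constant}\label{app}

Here we show that $\kappa(\psi)^2\prod_{p\mid D}I_p=2\pi W(\psi)$. Put
\[
 \mathcal L=\frac{\zeta(2)L(\frac12,\psi)L(\frac12,\psi\otimes\eta)}{L(1,\Ad\psi)L(1,\eta)},
\]
and let $\mathcal L_p$ be its Euler factor at $p$.

Choose Haar measures on the groups $F_v^\times/\Q_v^\times$ that give the local units volume one at each prime, and take $\dd^\times y/(4R)$ at infinity. Their product induces $\dd\tau$. With probability measures on both the torus and $G(\Q)\backslash G(\A)$, Waldspurger's formula (\cite{Wa}; see \cite[Theorem 1.4]{YZZ}) states for our unit vector $f$ that
\[
 P(f,1)^2=\frac12\,\mathcal L\,I_\infty\prod_{p\mid D}\frac{I_p}{\mathcal L_p},
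\]
where $I_v$ is the integral of the matrix coefficient of $f$ over $F_v^\times/\Q_v^\times$.

For $p\mid D$ this group consists of two cosets of the units, represented by $1$ and $\varpi_p$. So $I_p$ is given by \eqref{eq:Ip}. A direct calculation gives $\mathcal L_p=1+\sigma_p(1)=I_p$ for $p\mid D/N$, and $\mathcal L_p=(1+w_p/p)^{-1}$ for $p\mid N$. At infinity, \eqref{eq:Z0} gives
\[
 I_\infty=\frac{Z(v_0,0)^2}{4R}=\frac{V(\psi)}{2R}.
\]
Eichler's area formula and our choice of $B_\fc$ give $\cA=\frac\pi3\prod_{p\mid N}(p+w_p)$. Hence
\[
 P(f,1)^2=\frac{\pi\,2^{\omega(N)}\cA\;V(\psi)L(\frac12,\psi)L(\frac12,\psi\otimes\eta)}{8NR\,L(1,\Ad\psi)L(1,\eta)} .
\]
Substituting this and \eqref{eq:norms} into \eqref{eq:kappa}, and using $R=\frac12\sqrt D\,L(1,\eta)$, we find
\[
 \kappa(\psi)^2=\frac{2\pi\,V(\psi)L(\frac12,\psi)L(\frac12,\psi\otimes\eta)}{2^{\omega(N)}\,\nu\,\cA\sqrt D}.
\]
Multiplying by $\prod_{p\mid D}I_p=2^{\omega(N)}\prod_{p\mid D/N}(1+\sigma_p(1))$ gives $2\pi W(\psi)$.

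\end{document}
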